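\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cd}{\mathcal{C}^\dagger}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Freq}{Freq}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}

\title{Rotation sets and mode locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the typical rotation set in a parametrised family of torus homeomorphisms. For a class of monotone families of piecewise hyperbolic homeomorphisms, which includes the piecewise linear kicked Harper family with amplitudes greater than one, we show that mode locking is complete: outside a closed set of parameters of Hausdorff dimension zero, the rotation set is a rational polygon and is unchanged by all $C^0$-small perturbations.

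We deduce this from a theorem in symbolic dynamics which holds in every dimension. In any increasing family of subshifts with an exponential closing property, the set of letter frequencies is a locally constant rational polytope away from a set of parameters of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

In a monotone family of circle maps, the rotation number is usually a devil's staircase: it is rational and locally constant, or \emph{mode locked}, on an open dense set of parameters. The size of the remaining set depends on the maps. It has positive measure for smooth diffeomorphisms \cite{Herman}, Hausdorff dimension in $[1/3,1)$ for critical circle maps \cite{GS}, and Hausdorff dimension zero for expanding maps with a flat spot \cite{Veerman}.

For an isotopically trivial homeomorphism of the torus $T=\RR^2/\ZZ^2$, the rotation number is replaced by the \emph{rotation set} of Misiurewicz and Ziemian \cite{MZ}, a compact convex subset of the plane. Bowden, Hensel, Mann, Militon and Webb \cite{BHMMW} proved that this set has interior exactly when the homeomorphism acts hyperbolically on the fine curve graph $\cd(T)$. These homeomorphisms form an open set on which both the asymptotic translation length \cite{BHMMW} and the rotation set \cite{MZ2} are continuous. A family in this region will therefore generally pass through uncountably many rotation sets, and one would like to know which of them are typical. This is the \emph{prevalence} problem of \cite{BdCH}, and the expected answer is a polygon with rational vertices.

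In this paper we confirm this expectation for a large class of families whose rotation sets are not known explicitly. The new difficulty in dimension two is that infinitely many directions have to lock at once. We first treat this difficulty for subshifts, where the dimension plays no role, and then return to the torus.

\subsection{General results}
Let $X$ be a subshift over a finite alphabet. Its \emph{frequency set} $\Freq(X)$ consists of the vectors of letter frequencies of the invariant probability measures on $X$. We write $X^{(N)}$ for the set of sequences all of whose subwords of length $N+1$ occur in $X$.

\begin{definition}\label{def:closing}
A family $(X_t)_{t\in I}$ of subshifts over a common finite alphabet, indexed by a compact interval, has \emph{exponential closing} if there are $B>0$ and $0<\theta<1$ such that
\[ X_t^{(N)}\subset X_{t'}\qquad\text{whenever}\qquad t'-t\geq B\theta^N. \]
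\end{definition}

Such a family is increasing. We do not ask that its members be of finite type, sofic, or transitive.

\begin{theorem}[Mode locking]\label{thm:locking}
Let $(X_t)_{t\in I}$ have exponential closing. There is a closed set $Z\subset I$ of Hausdorff dimension zero such that $\Freq(X_t)$ is constant on each component of $I-Z$. For $t\notin Z$, the set $\Freq(X_t)$ is the convex hull of the frequency vectors of finitely many periodic sequences in $X_t$. In particular it is a rational polytope.
\end{theorem}

The hypothesis is satisfied whenever a hyperbolic system is pruned by a H\"older condition, which gives the following.

\begin{corollary}[Survivor sets]\label{cor:survivor}
Let $(\Sigma,\sigma)$ be a subshift of finite type, let $\Phi\colon\Sigma\to\RR$ be H\"older continuous, and put
\[ X_t=\{x\in\Sigma:\Phi(\sigma^nx)\leq t\text{ for all }n\in\ZZ\}. \]
For all $t$ outside a set of Hausdorff dimension zero, and for every $d$ and every locally constant $\psi\colon\Sigma\to\RR^d$, the averages of $\psi$ over the invariant probability measures on $X_t$ form a polytope whose vertices are realised by periodic orbits.
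\end{corollary}

For a subshift of finite type the polytope property is due to Ziemian \cite{Ziemian}. For $\beta$-shifts, Boyland, de Carvalho and Hall \cite{BdCHbeta} proved locking at almost every parameter, by means of an algorithm which computes the frequency set from the kneading sequence. No such algorithm is available in the generality of Theorem~\ref{thm:locking}.

There are also related results in ergodic optimisation, where periodic orbits are shown to maximise a \emph{typical} real-valued observable; see \cite{Contreras,HKL} for a fixed system and \cite{HHJL,HJXZ} for varying systems. In particular, the exceptional $\beta$-shifts for that problem have dimension zero \cite{HJXZ}. In our setting the observable cannot be perturbed, and all of its linear projections must be controlled together.

The proof of Theorem~\ref{thm:locking} separates the parameter from the dynamics. A counting argument shows that, outside a set of dimension zero, the frequency set satisfies a Diophantine condition. We then prove that this condition forces it to be a polytope. Informally, a long cycle which cannot be shortened must carry a clock, a clock uses up entropy, and there is only enough entropy for boundedly many nested clocks. The idea of finding short cycles by accounting for entropy is due to Bressaud and Quas \cite{BQ}. We combine it with the region growing method for directed graphs \cite{Seymour,ENSS}.

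\subsection{Torus homeomorphisms and rotation sets}
Every rational polygon is a rotation set, but there are others \cite{Kwapisz1,Kwapisz2}. Call a rotation set \emph{stable} if it is unchanged by all sufficiently $C^0$-small perturbations of the homeomorphism. Passeggi \cite{Passeggi} showed that a $C^0$-generic rotation set is a stable rational polygon, and Gu\'ih\'eneuf and Koropecki \cite{GK} proved the area-preserving analogue, as well as the fact that stable rotation sets are always rational polygons.

Those results say nothing about a given family. To our knowledge, locking at almost every parameter was previously known only for the family of Boyland, de Carvalho and Hall \cite{BdCH}, which is built from maps of a figure eight and is governed by a single kneading sequence.

The standard area-preserving examples are the \emph{kicked Harper} maps
\[ \tilde f_{\alpha,\beta}(x,y)=\big(x+\alpha\Lambda(y+\beta\Lambda(x)),\ y+\beta\Lambda(x)\big), \]
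where $\Lambda(x)=\sin 2\pi x$. J\"ager, Koropecki and Tal \cite[Section~7.3]{JKT} asked whether the rotation set is locally constant and a rational polygon for an open dense set of $(\alpha,\beta)$, and likewise along the diagonal. We answer these questions, in a stronger form, for the piecewise linear version of the family with amplitudes greater than one. From now on $\Lambda$ is the triangle wave $\frac2\pi\arcsin(\sin2\pi x)$.

\begin{theorem}[Complete mode locking, special case]\label{thm:harper}
On each line parallel to the diagonal in the quadrant $\alpha,\beta>1$, the rotation set of $\tilde f_{\alpha,\beta}$ is a stable rational polygon outside a relatively closed set of Hausdorff dimension zero. Consequently, it is a stable rational polygon on an open dense subset of the quadrant of full Lebesgue measure.
\end{theorem}

Nothing in the proof is particular to the triangle wave or to area preservation. Theorem~\ref{thm:general} below gives the same conclusion for arbitrary steep profiles, and after composing with any homeomorphism that is close enough to a translation in the Lipschitz sense. On the other hand, the exceptional set is really there.

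\begin{proposition}\label{prop:exceptional}
All the maps in Theorem~\ref{thm:harper} act hyperbolically on $\cd(T)$. On each line parallel to the diagonal, uncountably many of them have a rotation set which is not a rational polygon.
\end{proposition}

\subsection{Further questions}
We do not settle the question of \cite{JKT} for the sine profile, nor the problem of describing the rotation set of a $C^r$-generic diffeomorphism. At a smooth fold, orbits are born in saddle-node bifurcations, and exponential closing is not to be expected. The case of critical circle maps suggests that the exceptional set should then have positive dimension.

It would also be interesting to know whether translation length locks in the families studied here. Translation lengths on the classical curve graph are rational \cite{Bowditch}, whereas every nonnegative value occurs on the fine curve graph \cite{BHMMW}. Are the irrational values confined to a set of parameters of dimension zero?

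\subsection{Outline}
Section~\ref{sec:background} fixes notation. In Section~\ref{sec:cycles} we find short cycles in the graphs of an invariant measure. In Section~\ref{sec:dioph} we introduce Diophantine subshifts and prove that their frequency sets are polytopes. Theorem~\ref{thm:locking} and Corollary~\ref{cor:survivor} follow in Section~\ref{sec:families}, and the results on torus homeomorphisms are proved in Section~\ref{sec:torus}.

\section{Background}\label{sec:background}
We collect here the elementary facts about graphs, cones and rotation sets that are needed later. Logarithms are natural, and the norm of a vector or a linear form is the largest absolute value of its coefficients.

\subsection{Subshifts and their graphs}
Fix an alphabet $\A$ with $k\geq2$ letters. Subshifts are allowed to be empty. By a \emph{measure} we mean a finite shift-invariant Borel measure on $\A^\ZZ$. Its \emph{class} $[\mu]\in\RR^k$ has coordinates $\mu\{x_0=a\}$ for $a\in\A$. The classes of the measures supported in a subshift $X$ form a closed convex cone $C(X)$ in the positive orthant, and $\Freq(X)$ is the section of $C(X)$ on which the coordinates sum to one.

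Let $G_N(X)$ be the directed graph whose vertices and edges are the words of lengths $N$ and $N+1$ occurring in $X$, the edge $x_0\dots x_N$ running from $x_0\dots x_{N-1}$ to $x_1\dots x_N$. The \emph{class} of a closed walk is the vector which counts the first letters of its edges. We write $G_N(\mu)$ for the graph of the support of $\mu$, and regard functions on its edges as functions of $x_0,\dots,x_N$. The edge weights $\mu(e)$ are positive and form a circulation.

When $X$ is understood, we put $C=C(X)$ and $C_N=C(X^{(N)})$, so that $C\subset C_{N+1}\subset C_N$. Since a nonnegative circulation is a nonnegative combination of simple cycles, we have:
\begin{enumerate}
\item $C_N$ is generated by the classes of the simple cycles of $G_N(X)$, which are integer vectors of norm at most $k^N$;
\item if $\mu$ is supported in $X$ and $w$ is the class of a closed walk in $G_N(\mu)$, then $[\mu]-\delta w\in C_N$ for small $\delta>0$.
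\end{enumerate}

We will use the following standard way of making a cost nonnegative.

\begin{lemma}\label{lem:potential}
Suppose that a linear form $\ell$ is nonnegative on the class of every closed walk in $G_N(\mu)$. Then there is a function $\hat\ell\geq0$ on the edges whose sum along any closed walk of class $w$ is $\ell(w)$, and with $\int\hat\ell\,d\mu=\ell([\mu])$. If $\ell$ is integral, then $\hat\ell$ is integer valued and at most $2k^N\|\ell\|$.
\end{lemma}

\begin{proof}
Give each edge $e$ the cost $\ell(e)$ of its first letter. Let $p(x)$ be the least cost of a walk, possibly empty, ending at $x$. This is attained by a simple path, so $-k^N\|\ell\|\leq p\leq0$. For an edge $e$ from $x$ to $y$, put $\hat\ell(e)=\ell(e)+p(x)-p(y)$.
\end{proof}

\subsection{Cones and heights}
A \emph{face} of a convex cone $C$ is a convex subcone $F$ such that $x,y\in C$ and $x+y\in F$ imply $x,y\in F$. A face satisfies $F=C\cap\spn F$. The smallest face containing $v\in C$ is
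\[ F(v)=\{x\in C: v-\delta x\in C\text{ for some }\delta>0\}, \]
and $v$ lies in its relative interior. If $v$ is the sum of a basis of $\spn F$ contained in $F$, then $F=F(v)$.

For $H\geq2$, an \emph{$H$-cell} is a nonempty subset of $\RR^k$ obtained by prescribing the sign ($+$, $0$ or $-$) of every integral linear form of norm at most $H$. A set has \emph{height at most $H$} if it is a union of $H$-cells.

\begin{lemma}\label{lem:cramer}
There is $c=c(k)$ such that the following hold for all $H\geq2$.
\begin{enumerate}
\item There are at most $H^c$ different $H$-cells.
\item Each $H$-cell contains an integer point of norm at most $H^c$.
\item A cone generated by integer vectors of norm at most $H$ has height at most $H^c$. Each of its faces is cut out by an integral form of norm at most $H^c$ which is nonnegative on the cone.
\end{enumerate}
\end{lemma}

\begin{proof}
An arrangement of $n$ hyperplanes has $O(n^k)$ cells, which gives (1). By Cramer's rule, the closure of a cell is generated by integer vectors of norm $O(H^k)$, and the sum of a maximal independent family of these lies in the cell. Dually, the span and the facets of a cone as in (3) are defined by integral forms of norm $O(H^k)$, and every face is an intersection of at most $k$ facets. Multiplicative constants can be absorbed into the exponent because $H\geq2$.
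\end{proof}

\subsection{Rotation sets for torus homeomorphisms}
If $\tilde f$ is a lift to $\RR^2$ of an isotopically trivial homeomorphism of $T$, its rotation set $\rho(\tilde f)$ is the set of limits of sequences $(\tilde f^{n_i}(z_i)-z_i)/n_i$ with $z_i\in\RR^2$ and $n_i\to\infty$. We need three results about it.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item The set $\rho(\tilde f)$ is compact and convex \cite{MZ}.
\item The map $\rho$ is continuous, for the uniform and Hausdorff topologies, at every $\tilde f$ whose rotation set has interior \cite{MZ2}.
\item The set $\rho(\tilde f)$ has interior if and only if $f$ acts hyperbolically on $\cd(T)$ \cite[Theorem~1.3]{BHMMW}.
\end{enumerate}
\end{theorem}

By a \emph{rational polygon} we mean the convex hull of finitely many rational points.

\section{Short cycles}\label{sec:cycles}
In this section we show that, at some scale in a bounded range, a measure has short cycles through any prescribed set of edges, however small its mass. If $E$ is a set of edges of $G_{N_1}(\mu)$ and $N\geq N_1$, we also write $E$ for the set of edges of $G_N(\mu)$ that begin with a word in $E$. A closed walk passes \emph{through $E$} if it uses an edge of $E$.

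\begin{proposition}\label{prop:cycles}
For every $\eps>0$ there are integers $m$ and $N_*$, depending only on $\eps$ and $k$, with the following property. Let $\mu$ be a measure, let $N_1\geq N_*$, and let $E$ be a nonempty set of edges of $G_{N_1}(\mu)$. Then there is an integer $N\in[N_1,2^mN_1]$ such that, for every function $L\geq0$ on the edges of $G_N(\mu)$, some closed walk through $E$ has $L$-length at most
\[ \frac{e^{\eps N}}{\mu(E)}\int L\,d\mu. \]
\end{proposition}

The proof has two ingredients. The first says that if all closed walks through $E$ are long, then they can be cut cheaply. Results of this kind are due to Seymour \cite{Seymour} and to Even, Naor, Schieber and Sudan \cite{ENSS}. We include the proof of a crude version, which is all that we need.

\begin{lemma}\label{lem:cut}
Consider a finite directed graph with $n$ vertices, edge weights $\mu(e)>0$ and edge lengths $L(e)\geq0$, and put $\Vol=\sum_e\mu(e)L(e)$. If every closed walk through a set of edges $E$ has length greater than $1$, then some set of edges $D$ meets all of these walks and satisfies
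\[ \mu(D)\leq\big(2+12\log(n+1)\log_2n\big)\Vol. \]
\end{lemma}

\begin{proof}
We may assume that $\Vol>0$. For a vertex $z$, let $\vol(z)$ be $\Vol/n$ plus the sum of $\mu(e)L(e)$ over the edges incident to $z$. Thus $\sum_z\vol(z)\leq3\Vol$. First delete all edges of length greater than $1/2$, which have total weight at most $2\Vol$.

Suppose that some edge of $E$, from $x$ to $y$, still lies on a closed walk. Let $U$ be the strongly connected component containing it, with its directed distance $d$. Then $d(y,x)>1/2$, so the sets $\{z:d(y,z)\leq1/4\}$ and $\{z:d(z,x)\leq1/4\}$ are disjoint. One of them contains at most half of the vertices of $U$. We assume it is the first; the other case is the same with all edges reversed.

Let $U_s=\{z\in U:d(y,z)\leq s\}$, let $\partial U_s$ be the set of edges of $U$ that leave $U_s$, and put
\[ V(s)=\frac{\Vol}{n}+\sum_{z\in U_s}\ \sum_{e}\mu(e)\min\{L(e),\,s-d(y,z)\}, \]
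where the inner sum is over the edges of $U$ starting at $z$. The function $V$ is continuous and piecewise linear, its right derivative is at least $\mu(\partial U_s)$, and $V(1/4)\leq(n+1)V(0)$. Hence for some $s<1/4$ we have
\[ \mu(\partial U_s)\leq4\log(n+1)\,V(s)\leq4\log(n+1)\sum_{z\in U_s}\vol(z). \]
Delete $\partial U_s$, charge the cost to the vertices of $U_s$, and repeat.

Each time a vertex is charged, the size of its strongly connected component is at least halved. The process therefore stops, and each vertex is charged at most $\log_2n$ times. Let $D$ be the set of all deleted edges.
\end{proof}

The second ingredient says that cheap cuts cannot exist at many scales.

\begin{lemma}\label{lem:entropy}
For every $\eps>0$ there are $m$ and $N_*$, depending only on $\eps$ and $k$, such that the following holds for $\mu$, $N_1$ and $E$ as in Proposition~\ref{prop:cycles}. For some $N=2^jN_1$ with $0\leq j<m$, every set $D$ of edges of $G_N(\mu)$ which meets all closed walks through $E$ satisfies $\mu(D)>e^{-\eps N/2}\mu(E)$.
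\end{lemma}

\begin{proof}
Fix $m>20\eps^{-1}\log k$ and put $M=2^mN_1$. Normalise $\mu$ to be a probability measure, and let $\nu$ be $\mu$ conditioned on $E$. For $0\leq j\leq m$, divide the random word $x_0\dots x_{M-1}$ into consecutive blocks of length $2^jN_1$. Let $h_j$ be the sum of the entropies of these blocks under $\nu$, divided by $M$. Then $h_0\leq\log k$ and $h_m\geq0$. Moreover, $M(h_j-h_{j+1})$ is the sum of the mutual informations of $M/(2^{j+1}N_1)$ pairs of adjacent blocks. It suffices to show that if the conclusion fails for $N=2^jN_1$, then each of these mutual informations is at least $\eps N/10$. For then $h_j-h_{j+1}\geq\eps/20$, which cannot happen for all $j<m$.

So suppose that $D$ meets all closed walks through $E$ in $G_N(\mu)$, and that $\mu(D)\leq s^2\mu(E)$, where $s=e^{-\eps N/4}$. Order the strongly connected components of $G_N(\mu)-D$ linearly, so that no edge outside $D$ goes down. Every edge of $E-D$ then goes strictly up. Write $W_i=x_i\dots x_{i+N-1}$. For a component $U$ put $p(U)=\nu\{W_0\in U\}$, and for a vertex $W\in U$ put
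\[ u(W)=\sum_{U'<U}p(U')\in[0,1]. \]
This function is the clock mentioned in the introduction. We check that it moves slowly and takes many values.

Let $\Delta=u(W_1)-u(W_0)$. By invariance $\int\Delta\,d\mu=0$. Since $\Delta\geq0$ outside $D$ and $\Delta\geq-1$ everywhere, the positive and negative parts of $\Delta$ each have $\mu$-integral at most $\mu(D)$. As $\nu\leq\mu/\mu(E)$, invariance of $\mu$ and Markov's inequality give
\begin{equation}\label{eq:slow}
\nu\{|u(W_i)-u(W_0)|>s\}\leq2Ms\qquad(0\leq i\leq M).
\end{equation}
On an edge of $E-D$ starting in $U$ we have $\Delta\geq p(U)$. Therefore
\[ \sum_Up(U)^2\leq\frac1{\mu(E)}\int_{E-D}\Delta\,d\mu+\nu(D)\leq2s^2. \]
In particular $p(U)\leq2s$ for every $U$, and so for every interval $J$,
\begin{equation}\label{eq:spread}
\nu\{u(W_0)\in J\}\leq|J|+2s.
\end{equation}

Now let $W$ and $W'$ be adjacent blocks, and consider the event that $|u(W)-u(W')|\leq2s$. By \eqref{eq:slow} its probability is at least $1-4Ms$, which is at least $1/2$ if $N_*$ is large. If instead $W$ and $W'$ were independent with the same marginals, then by \eqref{eq:slow} and \eqref{eq:spread} its probability would be at most $8s+2Ms\leq10Ms$. Mutual information is the relative entropy between these two distributions, and relative entropy does not increase on passing to the partition defined by a single event. Hence the mutual information of $W$ and $W'$ is at least
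\[ \frac12\log\frac1{10Ms}-\log2=\frac{\eps N}8-\frac12\log(40M)\geq\frac{\eps N}{10}, \]
again provided that $N_*$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
Take $N$ from Lemma~\ref{lem:entropy}. Every edge of $G_N(\mu)$ lies on a closed walk, so we may assume that $\int L\,d\mu>0$, and rescale $L$ so that $\int L\,d\mu=e^{-\eps N}\mu(E)$. Suppose that every closed walk through $E$ has length greater than $1$. The graph has at most $k^N$ vertices, so Lemma~\ref{lem:cut} gives a set $D$ meeting all such walks with $\mu(D)=O(N^2)\,e^{-\eps N}\mu(E)$, where the implied constant depends only on $k$. This contradicts the choice of $N$ if $N_*$ is large.
\end{proof}

\section{Diophantine subshifts}\label{sec:dioph}
We now consider a single subshift, whose cone is hard to distinguish from its finite type approximations using rational tests of small height.

\begin{definition}\label{def:dioph}
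A subshift $X$ is \emph{Diophantine} if there is $\kappa\geq1$ with the following property. Whenever $H\geq2$ and $N\geq\kappa\log H$, every set of height at most $H$ which meets $C_N$ contains an integer point of $C$ of norm at most $H^\kappa$.
\end{definition}

The goal of this section is the following result, which is the main technical content of Theorem~\ref{thm:locking}.

\begin{theorem}\label{thm:polyhedral}
If $X$ is Diophantine, then $C(X)$ is generated by finitely many integer vectors.
\end{theorem}

Fix such an $X$ and its constant $\kappa$. We say that a face $F$ of $C$ is \emph{$H$-bounded} if $\spn F$ is spanned by integer points of $F$ of norm at most $H$.

\subsection{Rational faces}
We begin by showing that the face of an integer point is rational, and is already visible in $C_N$ for a moderate value of $N$.

\begin{lemma}\label{lem:faces}
There is $a=a(k,\kappa)$ such that the following hold for every $H\geq2$ and every integer point $v\in C$ of norm at most $H$.
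\begin{enumerate}
\item The face $F(v)$ is $H^a$-bounded, and $C_N\cap\spn F(v)$ is a face of $C_N$ for all $N\geq a\log H$.
\item If $b\in F(v)$ is an integer point of norm at most $H$, then $v-H^{-a}b\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v\neq0$. Let $V_N$ be the span of the smallest face of $C_N$ containing $v$. These spaces decrease with $N$ and contain $F(v)$. Put $n_j=A^j\lceil\log H\rceil$, where $A=\lceil2c\kappa\log k\rceil+1$ and $c$ is as in Lemma~\ref{lem:cramer}. For some $j\leq k$ we have $V_{n_j}=V_{n_{j+1}}$; call this space $V$. Extend $v$ to a basis $v,y_1,\dots,y_d$ of $V$ consisting of integer vectors of norm at most $k^{2n_j}$. If $d=0$ then (1) is clear, so suppose that $d\geq1$.

For each choice of signs $s\in\{\pm1\}^d$, the set
\[ \RR v+\sum_i\RR_{>0}\,s_iy_i \]
has height at most $k^{2cn_j}$. It meets $C_{n_{j+1}}$, because that cone contains a neighbourhood of $v$ in $V$. So it contains an integer point $w_s\in C$ of norm at most $k^{2c\kappa n_j}$.

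The images of the $w_s$ in $V/\RR v$ lie one in each open orthant. Hence no nonzero linear form is nonnegative on all of them, and the origin is interior to their convex hull. It follows that some combination of the $w_s$ with strictly positive coefficients is a multiple of $v$. This multiple is positive, since all these vectors are nonzero and lie in the positive orthant. Thus every $w_s$ belongs to $F(v)$, and together with $v$ they span $V$. We conclude that $\spn F(v)=V=V_N$ for all $N\geq n_j$, which proves (1).

Part (2) is clear if $b$ is a multiple of $v$. Otherwise the set $\{\lambda v-\lambda'b:\lambda,\lambda'>0\}$ has height at most $H^c$ and meets $C$. It therefore contains an integer point of $C$ of norm at most $H^{c\kappa}$. For this point, Cramer's rule gives $\lambda\leq2H^{c\kappa+1}$ and $\lambda'\geq1/(2H^2)$. The claim follows by convexity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polyhedral}}
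We prove a quantitative statement about pairs of faces, by induction on the difference of their dimensions.

\begin{proposition}\label{prop:induction}
For each $r\geq1$ there is $\alpha_r=\alpha_r(k,\kappa)$ with the following property. Let $H\geq2$, and let $F\subsetneq F'$ be $H$-bounded faces of $C$ with $\dim F'-\dim F\leq r$. Then every point of $F'$ is the sum of a vector in $\spn F$ and a nonnegative combination of integer points of $F'$ of norm at most $H^{\alpha_r}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:polyhedral} given Proposition~\ref{prop:induction}]
Choose an integer point $v\in C$, possibly zero, for which $F(v)$ has maximal dimension. By Lemma~\ref{lem:faces}, the complement of $\spn F(v)$ has finite height. If it met $C$, it would contain an integer point $y\in C$, and $F(v+y)$ would be larger than $F(v)$. So $C=F(v)$, and $C$ is $H$-bounded for some $H$. If $C\neq\{0\}$, apply the proposition to the faces $\{0\}$ and $C$.
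\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
Write $V=\spn F$ and $W=\spn F'$. If $r=1$, then $F'$ lies on one side of the hyperplane $V$ of $W$, because $F$ is a face. The statement then holds with $\alpha_1=1$. Now let $r\geq2$, and assume the statement for $r-1$.

We use three kinds of constants. The letter $K$ denotes a constant depending only on $k$, $\kappa$ and $r$, which may increase from one occurrence to the next. We then choose $\eps>0$ small in terms of $k$, $\kappa$ and $r$, and finally $A$ large in terms of these and $\eps$. No occurrence of $K$ depends on $\eps$ or $A$.

\smallskip
\emph{Step 0: reduction to a minimisation problem.}
Let $f\in F$ be an integer point of norm at most $kH$ with $F=F(f)$. Let $b_1,\dots,b_d\in F'$ be a basis of $W$ consisting of integer points of norm at most $H$. By Lemma~\ref{lem:faces} there is $N_0\leq K\log H$ such that $V\cap C_N$ and $W\cap C_N$ are faces of $C_N$ for all $N\geq N_0$.

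By Lemma~\ref{lem:cramer} there is an integral form $\omega$ of norm at most $H^K$ which is nonnegative on $C_{N_0}$ and vanishes there exactly on $V\cap C_{N_0}$. In particular $\omega$ vanishes on $V$. Choose also integral forms $\xi_i$ of norm at most $H^K$ which vanish on $V$ and restrict to a basis of $(W/V)^*$. Each generator of $C_{N_0}$ has norm at most $k^{N_0}$, and either lies in $V$ or has $\omega\geq1$. Hence
\begin{equation}\label{eq:bounded}
|\xi_i|\leq H^K\omega\quad\text{on }C_{N_0}.
\end{equation}

We will show that for every linear form $\ell$ vanishing on $V$, the ratio $\lambda=\ell/\omega$ attains its infimum over $F'-F$ at an integer point of norm at most $H^{\alpha_r}$. This is enough. Indeed, a point of $F'$ violating the proposition would be separated, by such a form $\ell$, from the polyhedral cone generated by $V$ and the integer points of $F'$ of norm at most $H^{\alpha_r}$.

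The infimum is finite by \eqref{eq:bounded}. After subtracting a multiple of $\omega$ we may assume that it is zero, so that $\ell\geq0$ on $F'$. If $\ell$ vanishes on $W$, then any $b_i\notin F$ attains it. Otherwise we rescale so that $\max_i\ell(b_i)=1$. By Cramer's rule, the restriction of $\ell$ to $W$ is then a combination of the $\xi_i$ with coefficients of size at most $H^K$.

Put $N_1=\lceil A\log H\rceil$, and let $m$ be given by Proposition~\ref{prop:cycles} for our $\eps$.

\smallskip
\emph{Step 1: $\ell$ is almost nonnegative on $W\cap C_N$.}
We claim that for $N\geq N_1$,
\begin{equation}\label{eq:almost}
\ell+\eta\,\omega\geq0\quad\text{on }W\cap C_N,\qquad\text{where }\eta=e^{-N/3\kappa}.
\end{equation}
It suffices to consider $x\in W\cap C_N$ with $\omega(x)=1$. Let $Q=\lfloor e^{N/2\kappa}\rfloor$, and consider the set of $y\in W$ such that
\[ \omega(y)>0\qquad\text{and}\qquad\lfloor Q\,\xi_i(y)/\omega(y)\rfloor=\lfloor Q\,\xi_i(x)\rfloor\quad\text{for all }i. \]
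This set contains $x$, and by \eqref{eq:bounded} it has height at most $QH^K\leq e^{N/\kappa}$. So it contains a point $y$ of $C\cap W=F'$. Then $\ell(x)\geq\lambda(y)-H^K/Q\geq-\eta$, as claimed.

\smallskip
\emph{Step 2: a short cycle on which $\ell$ is small.}
Choose a measure $\mu$ supported in $X$ with
\[ [\mu]\in F',\qquad\omega([\mu])=1,\qquad\ell([\mu])\leq e^{-2^mN_1}. \]
For $N\geq N_0$, every closed walk in $G_N(\mu)$ has class in $W\cap C_N$, since this is a face of $C_N$ containing $[\mu]$.

Apply Lemma~\ref{lem:potential} to $\omega$ on $G_{N_0}(\mu)$. We obtain an integer valued function $0\leq\hat\omega\leq H^K$ with integral one. Let $E$ be the set of edges on which it is positive, so that $\mu(E)\geq H^{-K}$. Regarding $E$ as a set of edges of $G_{N_1}(\mu)$, let $N\in[N_1,2^mN_1]$ be given by Proposition~\ref{prop:cycles}.

By \eqref{eq:almost}, we may apply Lemma~\ref{lem:potential} to $\ell+\eta\omega$ on $G_N(\mu)$. This gives a function $g\geq0$ with $\int g\,d\mu\leq2\eta$. The length function $L=\hat\omega+g/\eta$ has integral at most $3$. Hence there is a closed walk through $E$ of length at most $3H^Ke^{\eps N}\leq e^{2\eps N}$. Its class $w\in W\cap C_N$ satisfies
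\[ 1\leq\omega(w)\leq e^{2\eps N}\qquad\text{and}\qquad\ell(w)\leq\eta\,e^{2\eps N}. \]

\smallskip
\emph{Step 3: an almost minimising integer point of $C$.}
The norm of $w$ may be large, but $w$ is small modulo $V$. Indeed, the set
\[ V+\RR_{>0}\,w=\{y\in W:\omega(y)>0\text{ and }\omega(w)\xi_i(y)=\xi_i(w)\omega(y)\text{ for all }i\} \]
has height at most $H^Ke^{2\eps N}\leq e^{3\eps N}$, by \eqref{eq:bounded}. It meets $C_N$, and we may assume that $3\eps\kappa\leq1$. So it contains an integer point $v\in F'-F$ of norm at most $e^{3\kappa\eps N}$. Put
\[ R=e^{4\kappa\eps N}\qquad\text{and}\qquad\zeta=e^{-N/4\kappa}=R^{-1/(16\kappa^2\eps)}. \]
By our choices of $\eps$ and $A$, we have $H\leq R$, $\|v+f\|\leq R$, and $\lambda(v+f)=\lambda(w)\leq\zeta$. Note that, by taking $\eps$ small, we can make $\zeta$ smaller than any prescribed negative power of $R$.

\smallskip
\emph{Step 4: descent to the minimum.}
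Starting with $u_0=v+f$, we construct integer points $u_j\in F'$ such that
\[ \|u_j\|\leq R^K,\qquad\lambda(u_j)\leq\zeta,\qquad F\subsetneq F(u_0)\subsetneq F(u_1)\subsetneq\cdots, \]
until we find the required minimiser. There can be at most $r$ rounds, so $K$ is increased only a bounded number of times.

Suppose that $u_j$ is given, and write $F_j=F(u_j)$. We first observe that $F_j\neq F'$. Otherwise Lemma~\ref{lem:faces}(2) would give $u_j-R^{-K}b_i\in F'$ for all $i$, and hence $\ell(u_j)\geq R^{-K}$. But $\ell(u_j)\leq\zeta\,\omega(u_j)\leq\zeta R^K$, and these inequalities are incompatible when $\eps$ is small.

The face $F_j$ is $R^K$-bounded by Lemma~\ref{lem:faces}(1), so the inductive hypothesis applies to the pair $F\subsetneq F_j$. It shows that $\lambda$ attains its minimum over $F_j-F$ at an integer point $p$ of norm at most $R^K$. The form $\ell'=\ell-\lambda(p)\,\omega$ is nonnegative on $F_j$ and vanishes at $p+f$. It therefore vanishes on the face $F''=F(p+f)$, and on its span. This face is $R^K$-bounded, and $F\subsetneq F''\subset F_j\subsetneq F'$. We can thus apply the inductive hypothesis a second time, now to the pair $F''\subsetneq F'$. It leaves two possibilities.

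The first is that there is an integer point $y\in F'$ of norm at most $R^K$ with $\ell'(y)<0$. Then $y\notin F_j$ and $\lambda(y)<\lambda(p)\leq\lambda(u_j)\leq\zeta$. We put $u_{j+1}=u_j+y$ and continue.

The second is that $\ell'\geq0$ on all of $F'$. Then $p$ minimises $\lambda$ over $F'-F$. Since $N\leq2^m\lceil A\log H\rceil$, we have $\|p\|\leq R^K\leq H^{\alpha_r}$ for a suitable $\alpha_r$ depending only on $k$, $\kappa$ and $r$. This case must eventually occur, which completes the proof.
\end{proof}

\section{Families of subshifts}\label{sec:families}
It remains to see that almost all members of a family with exponential closing are Diophantine. This is a counting argument.

\begin{proof}[Proof of Theorem~\ref{thm:locking}]
If a cell $\sigma$ meets $C(X_t)$ for some $t\in I$, we define its \emph{threshold} to be the infimum of such $t$. As the family is increasing, $\sigma$ meets $C(X_t)$ above its threshold and misses it below. Let $\Theta_H$ consist of the thresholds of the $H$-cells and the endpoints of $I$. This set has at most $H^c+2$ elements. Put
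\[ Z_n=\{t\in I:\operatorname{dist}(t,\Theta_H)\leq H^{-n}\text{ for some }H=2^j,\ j\geq1\}. \]
For every $s>0$, the sum $\sum_{j\geq1}(2^{jc}+2)(2\cdot2^{-jn})^s$ tends to zero as $n\to\infty$. Therefore $\bigcap_nZ_n$ has Hausdorff dimension zero.

Suppose that $t\notin Z_n$. Let $H\geq2$ be a power of two, and put $\delta=H^{-n}$. Then $[t-\delta,t+\delta]\subset I$, and all the cones $C(X_{t'})$ with $|t'-t|\leq\delta$ meet the same $H$-cells. Let $N\geq1$ be least with $B\theta^N\leq\delta$. Then $N=O(\log H)$, where implied constants may depend on $n$ and on the family, but not on $H$. Exponential closing gives
\begin{equation}\label{eq:sandwich}
C(X_{t-\delta})\subset C\big(X_{t-\delta}^{(N)}\big)\subset C(X_t)\subset C\big(X_t^{(N)}\big)\subset C(X_{t+\delta}).
\end{equation}
An $H$-cell which meets the fourth of these cones therefore meets the second. The second cone has height at most $k^{cN}=H^{O(1)}$, so by Lemma~\ref{lem:cramer} the intersection contains an integer point of norm $H^{O(1)}$. This point lies in $C(X_t)$. Rounding an arbitrary $H$ up to a power of two, we see that $X_t$ is Diophantine.

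By Theorem~\ref{thm:polyhedral}, the cone $C(X_t)$ is generated by finitely many rational rays. Choose a power of two $H$ so large that $C(X_t)$ and each of these open rays has height at most $H$. For $|t'-t|\leq H^{-n}$, the cone $C(X_{t'})$ meets the same $H$-cells as $C(X_t)$. It is therefore contained in $C(X_t)$ and contains its generating rays, so the two cones are equal.

Let $Z$ consist of the endpoints of $I$ and the parameters near which $C(X_t)$ is not constant. This set is closed, and we have just shown that it is contained in $\bigcap_nZ_n$. Finally, let $t\notin Z$. For small $\delta$ and $B\theta^N\leq\delta$, the first three cones in \eqref{eq:sandwich} coincide. So $C(X_t)$ is generated by the simple cycles of $G_N(X_{t-\delta})$, and these define periodic sequences in $X_{t-\delta}^{(N)}\subset X_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:survivor}]
For large $N$, every $x\in X_t^{(N)}$ belongs to $\Sigma$. Each shift of $x$ agrees with a point of $X_t$ on $N+1$ central coordinates, so H\"older continuity gives $\Phi(\sigma^nx)\leq t+B\theta^N$ for suitable constants. On a compact interval of parameters, we can enlarge $B$ so that Definition~\ref{def:closing} is vacuous for the remaining small values of $N$. Thus the family has exponential closing, and so does its recoding by blocks of any fixed length.

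Apply Theorem~\ref{thm:locking} to all of these recodings on all intervals $[-n,n]$, and take the countable union of the exceptional sets. The average of a locally constant function is a linear function of the frequencies of blocks of some length, and the corollary follows.
\end{proof}

\section{Torus homeomorphisms}\label{sec:torus}
In this section we construct families of torus homeomorphisms to which Theorem~\ref{thm:locking} applies. We code orbits by solving a recurrence one branch at a time, as in the anti-integrable limit of Aubry and Abramovici \cite{AA} and in Ishii's work on monotonicity for Lozi maps \cite{Ishii}.

\subsection{Steep shears}
Call a continuous $1$-periodic function $g\colon\RR\to\RR$ \emph{$s$-steep} if $\RR$ is divided, by a discrete $1$-periodic set of turning points, into closed intervals on which $g$ is alternately increasing and decreasing, and on each of which $|g(z)-g(z')|\geq s|z-z'|$. These intervals are the \emph{laps} of $g$. They have length at most one.

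Let $\chi$ be affine on each lap, equal to $1$ at the local maxima of $g$ and to $-1$ at its local minima. For $t\geq0$ put $g_t=g+t\chi$. Then $g_t$ is $s$-steep with the same laps. On increasing $t$ by $\eta$, the function changes by at most $\eta$, and the image of each lap grows by exactly $\eta$ at both ends.

\begin{construction}\label{const:family}
Let $s>4$, and let $\varphi$ and $\psi$ be $s$-steep. For $t\geq0$ put
\[ S_t(x,y)=\big(x+\psi_t(y+\varphi_t(x)),\ y+\varphi_t(x)\big). \]
Let $h\colon\RR^2\to\RR^2$ be any map such that $h-\mathrm{id}$ is $\ZZ^2$-periodic and has Lipschitz constant $\eps<(s-4)/(s-2)$ in the supremum norm. Then $\tilde f_t=h\circ S_t$ is a lift of an isotopically trivial homeomorphism of $T$.
\end{construction}

\begin{theorem}[Complete mode locking]\label{thm:general}
For every family as in Construction~\ref{const:family}, there is a closed set $Z\subset[0,\infty)$ of Hausdorff dimension zero such that $\rho(\tilde f_t)$ is a stable rational polygon for all $t\notin Z$.
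\end{theorem}

We begin by rewriting orbits as solutions of a recurrence. Since $\eps<1$, the first coordinate of the equation $(X,Y)=h(x,y)$ can be solved for $x$. The equation is then equivalent to
\[ x=X-p(X,y),\qquad Y=y+q(X,y), \]
where $p$ and $q$ are $\ZZ^2$-periodic and $\eps/(1-\eps)$-Lipschitz. Put $L=2+\eps/(1-\eps)$. Our bound on $\eps$ says exactly that $s>2L$.

Given a sequence $(x_n,y_n)_{n\in\ZZ}$, set $z_{2n}=x_n$ and $z_{2n+1}=y_n+\varphi_t(x_n)$. Let $g_j^t$ denote $\varphi_t$ for even $j$ and $\psi_t$ for odd $j$, and define
\begin{align*}
D_{2n+1}(z)&=z_{2n+2}-z_{2n}-p(z_{2n+2},z_{2n+1}),\\
D_{2n+2}(z)&=z_{2n+3}-z_{2n+1}-q(z_{2n+2},z_{2n+1}).
\end{align*}
Each $D_j$ is an $L$-Lipschitz function of $(z_{j-1},z_j,z_{j+1})$. The sequence $(x_n,y_n)$ is an orbit of $\tilde f_t$ if and only if
\begin{equation}\label{eq:rec}
g_j^t(z_j)=D_j(z)\qquad\text{for all }j.
\end{equation}
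More generally, let $b\colon\RR^2\to\RR^2$ be continuous and periodic with $\|b\|\leq\delta$. The same substitution shows that orbits of $h\circ(S_t+b)$ correspond to solutions of
\begin{equation}\label{eq:recpert}
g_j^t(z_j)=D_j(z)+R_j(z)\qquad\text{for all }j,
\end{equation}
where each $R_j$ is a continuous function of finitely many coordinates and $|R_j|\leq L\delta$.

An \emph{itinerary} of $z$ is a sequence $(J_j)$ such that $J_j$ is a lap of $g_j^t$ containing $z_j$. The key point is that a small increase of the parameter absorbs small errors without changing the itinerary.

\begin{lemma}\label{lem:shadow}
Let $\delta\geq0$, $t\geq0$ and $t'-t\geq B_0\delta$, where $B_0=2s/(s-2L)$. Suppose that $z$ has itinerary $(J_j)$ and that $|g_j^t(z_j)-D_j(z)|\leq\delta$ for all $j$. Let the $R_j$ be continuous functions of finitely many coordinates with $|R_j|\leq\delta$. Then there is a sequence $z'$ with itinerary $(J_j)$ such that $g_j^{t'}(z_j')=D_j(z')+R_j(z')$ for all $j$.
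\end{lemma}

\begin{proof}
Put $\eta=t'-t$ and $r=(\eta-2\delta)/L$. The hypothesis on $\eta$ gives $r\geq2\eta/s$. Consider the set
\[ \mathcal K=\{z':z_j'\in J_j\text{ and }|z_j'-z_j|\leq r\text{ for all }j\}, \]
which is convex, and compact in the product topology. For $z'\in\mathcal K$, the number $D_j(z')+R_j(z')$ is within $Lr+2\delta=\eta$ of $g_j^t(z_j)$. It therefore equals $g_j^{t'}(z_j'')$ for a unique $z_j''\in J_j$. Moreover,
\[ s|z_j''-z_j|\leq|g_j^{t'}(z_j'')-g_j^{t'}(z_j)|\leq2\eta, \]
so $z''\in\mathcal K$. The map $z'\mapsto z''$ is continuous, and has a fixed point by the Schauder--Tychonoff theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Fix a compact interval of parameters $I=[0,t_1]$. The group $\ZZ^2$ acts on itineraries, translating the even laps by the first coordinate and the odd laps by the second. The corresponding action on sequences preserves \eqref{eq:rec}.

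We code an itinerary by the sequence whose $n$-th letter is the quadruple $(J_{2n},J_{2n+1},J_{2n+2},J_{2n+3})$, taken modulo $\ZZ^2$. Let $X_t$ be the set of codes of all itineraries of all solutions of \eqref{eq:rec}. Displacements are uniformly bounded for $t\in I$, so only finitely many letters occur. The set $X_t$ is shift invariant, and it is closed because laps are compact.

\begin{lemma}\label{lem:coding}
The family $(X_t)_{t\in I}$ has exponential closing. Furthermore, there is an integral linear map $d$, independent of $t$, such that $\rho(\tilde f_t)=d(\Freq(X_t))$.
\end{lemma}

\begin{proof}
If two solutions $z$ and $z'$ of \eqref{eq:rec} lie in a common lap at the index $i$, then
\[ s|z_i-z_i'|\leq L\max_{|l-i|\leq1}|z_l-z_l'|. \]
So if they lie in common laps at all indices within $M$ of $i$, then $|z_i-z_i'|\leq(L/s)^M$.

Now take an element of $X_t^{(N)}$. Consecutive letters overlap compatibly, so it is the code of a sequence of laps $(J_j)$. For each $j$ there is a solution $z^j$ of \eqref{eq:rec} with $z_i^j\in J_i$ whenever $|i-j|\leq N$. Put $z_j=z_j^j$. By the previous estimate $|z^j_{j\pm1}-z_{j\pm1}|\leq(L/s)^{N-1}$, and hence
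\[ |g_j^t(z_j)-D_j(z)|\leq L(L/s)^{N-1}=s(L/s)^N. \]
Lemma~\ref{lem:shadow}, with $R_j=0$, shows that the given element belongs to $X_{t'}$ whenever $t'-t\geq B_0s(L/s)^N$. This is exponential closing.

For the second statement, let $\iota(J)$ be the integer part of the left endpoint of a lap $J$. Assign to the letter $(J_0,J_1,J_2,J_3)$ the vector $(\iota(J_2)-\iota(J_0),\,\iota(J_3)-\iota(J_1))$, and extend linearly to obtain $d$. The displacement along any orbit segment of $\tilde f_t$ differs by a uniformly bounded amount from the sum of $d$ over its code. Passing to limits of empirical measures gives $\rho(\tilde f_t)\subset d(\Freq(X_t))$. Conversely, the ergodic theorem shows that $d([\mu])\in\rho(\tilde f_t)$ for every ergodic probability measure $\mu$ on $X_t$. The reverse inclusion follows because $\rho(\tilde f_t)$ is compact and convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
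Apply Theorem~\ref{thm:locking} and Lemma~\ref{lem:coding} on each interval $[0,n]$. We find a closed set $Z\ni0$ of Hausdorff dimension zero, outside which $\rho(\tilde f_t)$ is locally constant and a rational polygon.

It remains to prove stability for $t\notin Z$. A lift $\tilde g$ which is uniformly close to $\tilde f_t$ can be written as $h\circ(S_t+b)$, with $\delta=\|b\|$ small. Put $\eta=B_0L\delta$, which we may assume is less than $t$. By \eqref{eq:recpert} and Lemma~\ref{lem:shadow}, every orbit of $\tilde g$ shares an itinerary with an orbit of $\tilde f_{t+\eta}$. By the same lemma, every orbit of $\tilde f_{t-\eta}$ shares an itinerary with an orbit of $\tilde g$. Orbits with a common itinerary stay a uniformly bounded distance apart, so
\[ \rho(\tilde f_{t-\eta})\subset\rho(\tilde g)\subset\rho(\tilde f_{t+\eta}). \]
When $\delta$ is small, both outer sets equal $\rho(\tilde f_t)$.
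\end{proof}

\subsection{The kicked Harper family}
We finish by specialising to the maps of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:harper}]
The triangle wave $\Lambda$ has slopes $\pm4$ and extreme values $\pm1$. Given $\alpha,\beta>1$, apply Construction~\ref{const:family} with $\varphi=\beta\Lambda$, $\psi=\alpha\Lambda$, $s=4\min\{\alpha,\beta\}$ and $h=\mathrm{id}$. For both profiles $\chi=\Lambda$, so the resulting family is $\tilde f_{\alpha+t,\beta+t}$. Each line parallel to the diagonal meets the quadrant in a countable union of such rays. By Theorem~\ref{thm:general}, the parameters on the line for which the rotation set is not a stable rational polygon have Hausdorff dimension zero.

Having a stable rational polygon as rotation set is an open condition. Its complement in the quadrant is therefore closed, and has measure zero by Fubini's theorem.
\end{proof}

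\begin{proof}[Proof of Proposition~\ref{prop:exceptional}]
Suppose that $\alpha,\beta\geq n$ for an integer $n\geq1$. For any choice of signs, there are $x$ and $y$ with $\beta\Lambda(x)=\pm n$ and $\alpha\Lambda(y)=\pm n$, and then $\tilde f_{\alpha,\beta}(x,y)=(x\pm n,y\pm n)$. Hence $\rho(\tilde f_{\alpha,\beta})$ contains the square $[-n,n]^2$.

By Theorem~\ref{thm:known}, all these maps act hyperbolically on $\cd(T)$, and the area of their rotation set is a continuous function of $(\alpha,\beta)$. This function is unbounded on each line parallel to the diagonal, so it takes uncountably many irrational values there. A rational polygon has rational area.
\end{proof}

\end{document}
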